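\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\trind}{\operatorname{trind}}
\newcommand\bR{\mathbb R}
\newcommand\bN{\mathbb N}
\newcommand\bZ{\mathbb Z}
\newcommand\bT{\mathbb T}
\newcommand\fc{\mathfrak c}
\newcommand\sT{\mathscr T}
\newcommand\cat{{}^\frown}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{All Countable Dimensions\\ and No Embedding Theorem\\ for Topological Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every countable ordinal $\alpha$, a second countable Abelian group of small transfinite
dimension $\alpha$ is constructed. It is also proved that a second countable group containing
all zero-dimensional second countable groups contains all second countable groups, and that a
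Polish group containing all zero-dimensional Polish Abelian groups contains all Polish Abelian
groups.
\end{abstract}

\maketitle

Dikranjan and Shakhmatov \cite[Section~1]{DS} asked which ordinals occur as the small
transfinite dimension\footnote{A \emph{partition} between sets $A$ and $B$ is a closed set whose
complement is a union of two disjoint open sets, one containing $A$ and the other $B$. One puts
$\trind\varnothing=-1$ and writes $\trind M\le\alpha$ if, between each point of $M$ and each
closed set missing it, there is a partition $L$ with $\trind L<\alpha$. The least such $\alpha$,
if any, is $\trind M$. This dimension does not increase on passing to subspaces; for a second
countable space it is a countable ordinal when it exists, and its finite values agree with the
covering dimension (see \cite{Eng}).} of a second countable topological group, and whether all
countable ordinals do. As they point out, only finite values occur for locally compact groups,
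and the same is true of the large transfinite dimension of second countable groups. Their list
also contains Arhangel'skii's question on a group version of the Menger--N\"obeling embedding
theorem: is there an $n$-dimensional second countable (Abelian) group containing\footnote{All
groups are Hausdorff. A group \emph{contains} $G$ if it has a subgroup topologically isomorphic
to $G$, and an \emph{embedding} of groups is a topological isomorphism onto a subgroup.} every
second countable (Abelian) group of dimension at most $n$? For spaces, all countable values occur
\cite{Eng} and each bound on $\trind$ has a universal space \cite{Pol}. Universal second
countable groups exist if the dimension is left unrestricted \cite{Usp}, \cite{Shk}, whereas
Sipacheva showed that two other classical theorems, those on the covering dimension of products
and of subspaces, fail for general topological groups \cite{S1}, \cite{S2}. Here we answer both
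questions. Every countable ordinal is the dimension of a subgroup of $\bR^\bN$
(Theorem~\ref{t1}). The embedding theorem fails in the strongest possible way: a second countable
group which is universal for zero-dimensional groups is universal for all second countable groups
(Theorem~\ref{t2}). For Abelian groups, requiring completeness does not repair it
(Theorem~\ref{t3}).

The group in Theorem~\ref{t1} is obtained by a transfinite recursion in the manner of Anderson
and Keisler \cite{AK}; van Mill \cite{vM} used such a recursion to produce groups of prescribed
finite dimension. The difficulty lies in the exact lower bound. Essential families do not give
it, and $\trind$ is smaller than they suggest already for Smirnov's compacta \cite{Lux}. We
obtain it by following the homological codimension of successive partitions (cf.\ \cite{DW},
\cite{BCK}) while freezing the coordinates one at a time.

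Let $\bN=\{1,2,\dots\}$ and $X=\bR^\bN$. For $F\subset X$ and $a\in\bR^n$, put
$F_a=\{y\in X:a\cat y\in F\}$. For $E\subset\bR$ and a finite or infinite sequence $x$ of reals,
put $I_E(x)=\{i:x_i\in E\}$. A set is \emph{small} if its cardinality is less than
$\fc=2^\omega$. A countable union of small sets is small, and a small subset of $\bR$ has dense
complement.

We use singular homology with coefficients in $\bZ/2\bZ$. Given an integer $k$, call a closed set
$F\subset X$ \emph{$k$-thick} if $H_j(O,O\setminus F)\ne0$ for some open $O\subset X$ and some
$j\le k$; informally, $F$ has codimension at most $k$. The following properties will be used
without mention:
\begin{enumerate}
\item $X$ is $0$-thick;
\item if $F$ is $k$-thick, then $F\ne\varnothing$ and $k\ge0$;
\item a closed set $F'$ containing a $k$-thick set $F$ is $k$-thick.
\end{enumerate}
The last of them follows from the exact sequence
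$$
H_j(O,O\setminus F')\to H_j(O,O\setminus F)\to H_{j-1}(O\setminus F,O\setminus F').
$$

The first lemma is proved by the classical argument which produces Cantor manifolds.

\begin{lemma}
\label{l1}
Every $k$-thick set $F$ contains a $k$-thick set $Y$ such that $Y\cap L$ is $(k+1)$-thick for any
partition $L$ in $X$ between two points of $Y$.
\end{lemma}

\begin{proof}
Take a nonzero $\xi\in H_j(O,O\setminus F)$, where $j\le k$, and consider the closed sets
$Y\subset F$ for which the image $\xi_Y$ of $\xi$ in $H_j(O,O\setminus Y)$ is nonzero. Singular
chains have compact supports, so this family is closed under intersections of decreasing chains.
Let $Y$ be a minimal member. If $X\setminus L$ is the union of disjoint open sets $U_1$ and $U_2$
both meeting $Y$, then $Y_1=Y\setminus U_1$ and $Y_2=Y\setminus U_2$ are proper closed subsets of
$Y$ with union $Y$ and intersection $Y\cap L$. In the Mayer--Vietoris sequence
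$$
H_{j+1}(O,O\setminus(Y\cap L))\to H_j(O,O\setminus Y)\to
H_j(O,O\setminus Y_1)\oplus H_j(O,O\setminus Y_2),
$$
the second map annihilates $\xi_Y$ by minimality. Hence the first group is nonzero.
\end{proof}

\begin{lemma}
\label{l2}
Let $F$ be $k$-thick, and let $E\subset\bR$ be small. Then either $F_t$ is $k$-thick for some
$t\in\bR\setminus E$ or $F_t$ is $(k-1)$-thick for some $t\in\bR$. Consequently, $F$ contains a
point $y$ with $|I_E(y)|\le k$.
\end{lemma}

\begin{proof}
A compact subset of an open set in $X$ can be moved, within this open set, into
$\bR^n\times\{0\}$ by a linear homotopy, provided that $n$ is large. An open subset of $\bR^n$ is
exhausted by finite cubical complexes. Therefore, the homology of pairs of open subsets of $X$
can be computed by means of rectangular chains, that is, finite sums of products of segments and
points lying in the spaces $\bR^n\times\{0\}$, identified with their subdivisions.

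Suppose that both alternatives fail. Let $O$ be open, let $j\le k$, and let $c$ be a rectangular
$j$-cycle of the pair $(O,O\setminus F)$. Separating the first coordinate, we write
$$
c=\sum_{l=1}^m[t_{l-1},t_l]\times b_l+\sum_{l=0}^m\{t_l\}\times c_l,
$$
where $t_0<\dots<t_m$, the $b_l$ are $(j-1)$-chains, and the $c_l$ are $j$-chains. For each
$t\in[t_{l-1},t_l]$, the chain $b_l$ is a cycle of $(O_t,O_t\setminus F_t)$. Since $F_t$ is not
$(k-1)$-thick, there is a $j$-chain $e$ in $O_t$ such that $b_l+\partial e$ lies in
$O_t\setminus F_t$. By the compactness of supports, the same $e$ works for all parameters close
to $t$. After subdividing the segments, we may thus assume that one chain $e_l$ works for all
$t\in[t_{l-1},t_l]$.

Add to $c$ the boundaries of the chains $[t_{l-1},t_l]\times e_l$ and discard the terms
$[t_{l-1},t_l]\times(b_l+\partial e_l)$, which lie in $O\setminus F$. This gives a homologous
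relative cycle $\sum_l\{t_l\}\times c'_l$. Its summands lie in different slices, so each of them
is a relative cycle. The $l$th summand is homologous to $\{t\}\times c'_l$ for any $t$ close to
$t_l$. Choosing $t\notin E$, we see that it is homologous to zero, because $F_t$ is not
$k$-thick. Thus, $H_j(O,O\setminus F)=0$ for all $O$ and $j\le k$, which is a contradiction.

To prove the last assertion, apply the first one repeatedly. We obtain $y_1,y_2,\dots$ such that
$F_{(y_1,\dots,y_n)}$ is $(k-r_n)$-thick, where $r_n$ counts the steps at which the second
alternative was used. Then $r_n\le k$ for all $n$, so $|I_E(y)|\le k$. All the sets
$F_{(y_1,\dots,y_n)}$ are nonempty and $F$ is closed, whence $y\in F$.
\end{proof}

Fix a countable ordinal $\alpha$ and finite sets $A_1\subset A_2\subset\cdots$ whose union is
$\{\beta:\beta<\alpha\}$. We define a rank $\rho(\sigma)\in\{-1\}\cup[0,\alpha]$ for each finite
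$\sigma\subset\bN$. Put $\rho(\varnothing)=\alpha$. If $j>\max\sigma$ (with
$\max\varnothing=0$), let $\rho(\sigma\cup\{j\})$ be the largest element of $A_j$ less than
$\rho(\sigma)$, or $-1$ if there is no such element. Write $\sigma\preccurlyeq\tau$ if
$|\sigma|=|\tau|$ and, for each $l$, the $l$th element of $\sigma$ does not exceed the $l$th
element of $\tau$. The rank has the following properties:
\begin{enumerate}
\item[(R1)] if $\sigma\preccurlyeq\tau$, then $\rho(\sigma)\le\rho(\tau)$;
\item[(R2)] if $j\notin\sigma$, then $\rho(\sigma\cup\{j\})<\rho(\sigma)$, unless both ranks
equal $-1$;
\item[(R3)] if $0\le\gamma<\rho(\sigma)$, then $\rho(\sigma\cup\{j\})\ge\gamma$ for some
$j>\max\sigma$.
\end{enumerate}
Indeed, (R1) follows by induction on $|\sigma|$, and (R3) holds as soon as $\gamma\in A_j$.
Property (R2) is clear for $j>\max\sigma$, and the general case follows from (R1), because
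$\sigma\cup\{j\}\preccurlyeq\sigma\cup\{j'\}$ for large $j'$. Let $\sT$ be the family of all
finite sets $\sigma$ with $\rho(\sigma)\ge0$; it is a variant of the fine Schreier families of
Banach space theory \cite{OSZ}. By (R2), $\sT$ contains all subsets of its members. Put
$\Theta=\sqrt2+\mathbb Q$.

\begin{lemma}
\label{l3}
There exists a subgroup $G$ of $X$ with the following properties:
\begin{enumerate}
\item[\rm(i)] $I_\Theta(g)\in\sT$ for every $g\in G$;
\item[\rm(ii)] if $C\subset X$ is closed and, for each small $E\subset\bR$, there is an $x\in C$
with $I_E(x)\in\sT$, then $C\cap G\ne\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the sets in (ii) as $C_\xi$, $\xi<\fc$. We construct an increasing chain of small subgroups
$G_\xi$ satisfying (i), starting with $G_0=\{0\}$ and taking unions at limit steps. Given
$G_\xi$, consider the small set
$$
E=\{(\theta-g_i)/q:\theta\in\Theta,\ g\in G_\xi,\ i\in\bN,\ q\in\bZ\setminus\{0\}\}.
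$$
Choose $x\in C_\xi$ with $I_E(x)\in\sT$ and put $G_{\xi+1}=G_\xi+\bZ x$. For $q\ne0$ and
$g\in G_\xi$, we have $I_\Theta(qx+g)\subset I_E(x)$, so (i) is preserved. The union of the chain
is as required.
\end{proof}

Fix such a group $G$. Let $n,k\ge0$, and let $\sigma\subset\{1,\dots,n\}$. We say that a closed
set $F\subset X$ has \emph{type} $(n,\sigma,k)$ if, for each small $E\subset\bR$, there is an
$a\in\bR^n$ such that $I_E(a)\subset\sigma$ and $F_a$ is $k$-thick. A set may have many types.
With each type we associate the set
$$
s(n,\sigma,k)=\sigma\cup\{n+1,\dots,n+k\}.
$$

\begin{lemma}
\label{l4}
If $F$ has type $(n,\sigma,k)$ and $m\ge n$, then $F$ has a type $(m,\sigma',k')$ for which
$s(n,\sigma,k)\preccurlyeq s(m,\sigma',k')$.
\end{lemma}

\begin{proof}
It is enough to show that $F$ has type $(n+1,\sigma,k)$ or type $(n+1,\sigma\cup\{n+1\},k-1)$.
Otherwise, each of the two failures is witnessed by a small set, and the union $E$ of these sets
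witnesses both. Take $a\in\bR^n$ such that $I_E(a)\subset\sigma$ and $F_a$ is $k$-thick.
Applying Lemma~\ref{l2} to $F_a$ and $E$, we obtain a contradiction.
\end{proof}

\begin{lemma}
\label{l5}
Suppose that $F$ has type $(n,\sigma,k)$ and $s(n,\sigma,k)\in\sT$. Then there exist a point
$x\in F\cap G$ and an open set $Q\subset X$ with $x\notin\overline Q$ such that $F\cap L$ has
type $(n,\sigma,k+1)$ for every partition $L$ in $X$ between $x$ and $Q$.
\end{lemma}

\begin{proof}
Let $W$ consist of all pairs $(p,q)$ of distinct points of $F$ which have a common initial
segment $a\in\bR^n$ and are such that $(F\cap L)_a$ is $(k+1)$-thick for every partition $L$
between $p$ and $q$. Call a subset of $W$ \emph{rich} if, for each small $E\subset\bR$, it
contains a pair $(p,q)$ with
$$
I_E(p)\in\sT\quad\text{and}\quad I_E(p)\cap\{1,\dots,n\}\subset\sigma.
$$
A countable union of sets which are not rich is not rich, as is seen by taking the union of the
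corresponding small sets.

We first check that $W$ is rich. Given $E$, choose $a\in\bR^n$ such that $I_E(a)\subset\sigma$
and $F_a$ is $k$-thick, and take $Y\subset F_a$ as in Lemma~\ref{l1}. By Lemma~\ref{l2}, there is
a $y\in Y$ with $|I_E(y)|\le k$. The same lemma, applied to the set of coordinates of $y$, gives
a point $y'\in Y$ different from $y$. Put $p=a\cat y$ and $q=a\cat y'$. If $L$ is a partition
between $p$ and $q$, then $L_a$ is a partition between $y$ and $y'$, and
$(F\cap L)_a\supset Y\cap L_a$. Thus, $(p,q)\in W$. Further, $I_E(p)\subset\sigma\cup\tau$ for
some $k$-element set $\tau\subset\{n+1,n+2,\dots\}$. Since
$s(n,\sigma,k)\preccurlyeq\sigma\cup\tau$, it follows from (R1) that $I_E(p)\in\sT$.

The space $X$ has a countable base. Hence there are open sets $P$ and $Q$ with disjoint closures
for which $W'=W\cap(P\times Q)$ is rich. Let $C$ be the set of all $x\in X$ such that
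$W'\cap(V\times X)$ is rich for each neighborhood $V$ of $x$. This is a closed subset of
$F\cap\overline P$. Its complement is covered by countably many open sets $V$ for which
$W'\cap(V\times X)$ is not rich; therefore, $W'\cap(C\times X)$ is rich. In particular, $C$
satisfies the assumption in Lemma~\ref{l3}(ii), and we can choose $x\in C\cap G$.

Any partition $L$ between $x$ and $Q$ is a partition between some neighborhood $V$ of $x$ and
$Q$. So it is a partition between $p$ and $q$ for all pairs $(p,q)$ in the rich set
$W'\cap(V\times X)$. By the definitions of $W$ and of richness, $F\cap L$ has type
$(n,\sigma,k+1)$.
\end{proof}

\begin{theorem}
\label{t1}
For every countable ordinal $\alpha$, there exists a subgroup $G$ of\/ $\bR^\bN$ with
$\trind G=\alpha$.
\end{theorem}

\begin{proof}
We show that the group $G$ fixed above is as required.

By a \emph{plane of rank $\rho(\sigma)$} we mean a set $\{x\in X:x_i=a_i\text{ for }i\in\sigma\}$,
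where $\sigma$ is finite and all $a_i$ belong to $\Theta$. Let us prove by induction on
$\beta\ge-1$ that if $M$ is the intersection of $G$ with a finite union of planes of rank at most
$\beta$, then $\trind M\le\beta$. Planes of rank $-1$ miss $G$ by Lemma~\ref{l3}(i), which settles
the case $\beta=-1$. Let $\beta\ge0$. Each point of $M$ has arbitrarily small neighborhoods of the
form $\{x:u_i<x_i<v_i\text{ for }i\le n\}$, where $u_i$ and $v_i$ belong to $\Theta$ and differ
from all the numbers defining the given planes. The boundary of such a neighborhood lies in the
union of the hyperplanes $x_i=u_i$ and $x_i=v_i$, $i\le n$. Each of them meets a given plane with
index set $\sigma$ in the empty set if $i\in\sigma$ and in a plane of rank
$\rho(\sigma\cup\{i\})$ otherwise. By (R2), the finitely many ranks thus obtained are less than
$\beta$, and the induction hypothesis applies. Since $X$ is a plane of rank $\alpha$, we have
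$\trind G\le\alpha$. In particular, all subspaces of $G$ have small transfinite dimension.

Now we prove the following statement by induction on $\beta\ge0$:
\begin{equation}
\text{if $F$ has type $(n,\sigma,k)$ and $\rho(s(n,\sigma,k))\ge\beta$, then
$\trind(F\cap G)\ge\beta$.}\tag{$*$}
\end{equation}
Put $s=s(n,\sigma,k)$, $M=F\cap G$, and $\gamma=\trind M$, and suppose that $\gamma<\beta$. By
Lemma~\ref{l5}, $M$ is nonempty, so $\gamma\ge0$. By (R3), there is a $j>\max s$ with
$\rho(s\cup\{j\})\ge\gamma$. Take $m\ge\max\{n,j\}$. According to Lemma~\ref{l4}, $F$ has a type
$(m,\sigma',k')$ with $s\preccurlyeq s(m,\sigma',k')$. Then $s(m,\sigma',k')\in\sT$ and
$$
s\cup\{j\}\preccurlyeq s(m,\sigma',k')\cup\{m+k'+1\}=s(m,\sigma',k'+1),
$$
whence $\rho(s(m,\sigma',k'+1))\ge\gamma$. Let $x$ and $Q$ be given by Lemma~\ref{l5} for the
type $(m,\sigma',k')$.

Since $\trind M=\gamma$, there is a closed set $L_0\subset M$ with $\trind L_0<\gamma$ such that
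$M\setminus L_0$ is the union of disjoint relatively open sets $U\ni x$ and
$V\supset M\cap\overline Q$. Neither of the sets $U$ and $V\cup Q$ meets the closure of the other
in the metrizable space $X$, so they have disjoint open neighborhoods. The complement $L$ of the
union of these neighborhoods is a partition between $x$ and $Q$, and $F\cap L\cap G\subset L_0$.
But $F\cap L$ has type $(m,\sigma',k'+1)$, and the induction hypothesis gives
$\trind(F\cap L\cap G)\ge\gamma$. This contradiction proves $(*)$.

Finally, $X$ has type $(0,\varnothing,0)$ and $\rho(\varnothing)=\alpha$. Hence
$\trind G\ge\alpha$.
\end{proof}

\begin{remark}
The group can also be made precompact. Let $\bT=\bR/\bZ$, and let $\Theta$ be a countable dense
subset of $\bT\setminus\{0\}$. Identify the space $\bR$ with $\bT\setminus\{0\}$, so that $X$
becomes a subspace of $\bT^\bN$. The recursion in Lemma~\ref{l3} can be carried out in $\bT^\bN$,
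with $E$ consisting of all solutions $t$ of the equations $qt+g_i=\theta$. The upper bound is
proved with arcs in place of intervals, and the proof of the lower bound applies to $G\cap X$
unchanged.
\end{remark}

We turn to universal groups. Let $\Gamma$ be a second countable group with identity $e$ and a
compatible metric $d$. If $\Gamma$ is not Abelian, put $K=\mathrm{SL}_2(\bR)$. If it is, let
$K\cong\bR$ be the subgroup of upper unitriangular matrices. On $\Lambda=\Gamma\times K$,
consider the function
$$
\nu(\gamma,a)=d(\gamma,e)+\|a-I\|^2,
$$
where $I$ is the identity matrix and $\|\cdot\|$ is the Euclidean norm. Call a subgroup $H$ of
$\Lambda$ \emph{admissible} if $\nu$ takes none of the values $1/r$, $r\in\bN$, on $H$ and the
second coordinate of each nonidentity element of $H$ is a nonscalar matrix. An admissible group
is zero-dimensional, because the sets $\{h\in H:\nu(h)<1/r\}$ are clopen and form a base at the
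identity.

Let $H$ be a small admissible group. In the non-Abelian case, call a nonzero nilpotent
$2\times2$ matrix $M$ \emph{suitable for $H$} if its image is not invariant under the second
coordinate of any nonidentity element of $H$. A nonscalar matrix has at most two invariant lines,
so the suitable matrices are dense in the set of all nilpotent ones. In the Abelian case, the
only matrix declared suitable is
$M=\bigl(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\bigr)$.

\begin{lemma}
\label{l6}
Let $H$ be a small admissible group, let $M$ be suitable for $H$, and let $\gamma\in\Gamma$. Then,
for all $t\in\bR$ outside a small set, the group generated by $H$ and $x=(\gamma,I+tM)$ is
admissible.
\end{lemma}

\begin{proof}
Each element of this group not in $H$ is the value of a word
$h_0x^{k_1}h_1\cdots x^{k_m}h_m$, where $m\ge1$, the $k_l$ are nonzero integers, $h_l\in H$, and
$h_1,\dots,h_{m-1}$ are not the identity. In the Abelian case, we take $m=1$. Fix such a word, and
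let $a_l$ be the second coordinate of $h_l$. The first coordinate of the word does not depend on
$t$. The second is a matrix polynomial in $t$, in which the coefficient of $t^m$ is
$$
k_1\cdots k_m\,a_0Ma_1M\cdots a_{m-1}Ma_m.
$$
The image and kernel of $M$ are the same line. By suitability, $Ma_lM$ is a nonzero multiple of
$M$ for $0<l<m$, so this coefficient is nonzero. Therefore, the second coordinate equals $\pm I$
for only finitely many $t$, and the value of $\nu$ at the word is a polynomial of degree $2m$ in
$t$. Thus, each word excludes countably many values of $t$, and the set of words is small.
\end{proof}

\begin{theorem}
\label{t2}
Let $U$ be a topological group of cardinality at most $\fc$, for example, a second countable one.
If $U$ contains every zero-dimensional second countable \textup(Abelian\textup) group, then it
contains every second countable \textup(Abelian\textup) group.
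\end{theorem}

\begin{proof}
Suppose that $U$ does not contain a second countable group $\Gamma$. We construct an admissible
subgroup $H$ of $\Lambda=\Gamma\times K$ not contained in $U$. This suffices, since $\Lambda$ is
second countable and is Abelian whenever $\Gamma$ is.

By Lemma~\ref{l6}, a countable admissible group can be enlarged to a countable admissible group
meeting any prescribed neighborhood of a point $(\gamma,a)\in\Lambda$ with $a$ unipotent. Such
points generate $\Lambda$. Hence, starting with the trivial group, we obtain in countably many
steps a countable dense admissible subgroup $H_0$ of $\Lambda$.

There are at most $\fc$ embeddings $\varphi_\xi\colon H_0\to U$. Each of them extends to an
embedding $\bar\varphi_\xi$ of $\Lambda$ in the Raikov completion of $U$ (see
\cite[Section~3.6]{AT}). By assumption, the subgroup $S_\xi=\bar\varphi_\xi^{-1}(U)$ does not
include $\Gamma\times\{I\}$.

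We construct an increasing chain of small admissible groups $H_\xi$ with
$H_{\xi+1}\not\subset S_\xi$, taking unions at limit steps. Given $H_\xi$, choose a matrix $M$
suitable for it and consider the subgroup $B=\{t:(e,I+tM)\in S_\xi\}$ of $\bR$. If $B\ne\bR$,
then $\bR\setminus B$ has cardinality $\fc$, and we put $\gamma=e$. If $B=\bR$, we choose $\gamma$
with $(\gamma,I)\notin S_\xi$. In either case, $(\gamma,I+tM)\notin S_\xi$ for $\fc$ values of
$t$. By Lemma~\ref{l6}, one of these elements generates an admissible group $H_{\xi+1}$ together
with $H_\xi$.

Let $H$ be the union of the chain. An embedding of $H$ in $U$ would restrict to some
$\varphi_\xi$ on $H_0$ and, by density, would coincide with $\bar\varphi_\xi$ on $H$. This would
give $H\subset S_\xi$, contrary to the construction.
\end{proof}

In particular, a second countable group containing all zero-dimensional second countable Abelian
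groups contains $\bR^\bN$. It is therefore neither finite- nor countable-dimensional, and the
answer to Arhangel'skii's question is negative for every $n\ge0$.

\begin{remark}
For $n\ge1$, there is a simpler obstruction to a universal group of the same dimension $n$. By a
theorem of Gleason and Palais \cite{GP}, if all compact metrizable subspaces of a group have
dimension at most $n$, then the arc component of the identity, with its associated locally arcwise
connected topology, is a connected Lie group of dimension at most $n$. Such a Lie group cannot
receive continuous injective homomorphisms from both $\bR^n$ and $\bT^n$. This argument says
nothing for $n=0$ and does not exclude universal groups of larger dimension.
\end{remark}

The groups which witness Theorem~\ref{t2} are not complete, so it remains to consider Polish
groups. Our last theorem is an analogue of Bourgain's theorem that a separable Banach space
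containing all separable reflexive spaces contains all separable spaces \cite{Bou}. The use of
trees follows \cite{Bou} and \cite{Bos}. The preliminary lemma is known (cf.\ \cite{Shk},
\cite{Nie}); we include a short proof. By a norm we mean the distance to zero in a compatible
invariant metric.

\begin{lemma}
\label{l7}
Every Polish Abelian group $\Gamma$ embeds in a Polish Abelian group whose torsion subgroup is
dense.
\end{lemma}

\begin{proof}
Take a norm on $\Gamma$ bounded by $1$. Given $a\in\Gamma$ and $m\in\bN$, let $b$ generate
$\bZ/m\bZ$, and extend the norm to $\Gamma\oplus\bZ/m\bZ$ by
$$
\|x+kb\|=\min\bigl\{1,\ \inf\{\|x+ja\|+|j|/m:j\equiv k\ (\mathrm{mod}\ m)\}\bigr\}.
$$
This is a norm, it agrees with the old one on $\Gamma$, and $\|b-a\|\le1/m$. Do this successively
for all $m$ and all $a$ in a countable dense subset of $\Gamma$. The closure of the torsion
subgroup of the resulting separable group includes $\Gamma$ and all the new generators. It
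remains to take the completion.
\end{proof}

\begin{theorem}
\label{t3}
If a Polish group $U$ contains every zero-dimensional Polish Abelian group, then it contains
every Polish Abelian group.
\end{theorem}

\begin{proof}
By Lemma~\ref{l7}, it suffices to embed in $U$ a Polish Abelian group $\Gamma$ having finite
subgroups $\{0\}=F_0\subset F_1\subset\cdots$ with dense union. Fix a norm on $\Gamma$, give
$\Gamma_k=\Gamma/F_k$ the quotient norm, and let $\pi_k\colon\Gamma_k\to\Gamma_{k+1}$ be the
natural map. Its kernel is finite, so it is a local homeomorphism.

For $t\in\bN^k$, $k\ge0$, put $|t|=k$ and $w_t=2^{t_1+\dots+t_k}$. Let $Z$ be the group of all
families $z=(z_t)_{t\in\bN^{<\bN}}$, $z_t\in\Gamma_{|t|}$, satisfying the following conditions:
\begin{enumerate}
\item[(a)] for any $k$ and $\varepsilon>0$, only finitely many $t\in\bN^k$ have
$w_t\|z_t\|\ge\varepsilon$;
\item[(b)] $\pi_{|t|}(z_t)=\sum_{n\in\bN}z_{t\cat n}$ for every $t$.
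\end{enumerate}
We topologize $Z$ by the seminorms $p_k(z)=\sup_{|t|=k}w_t\|z_t\|$. Since
$\|z_{t\cat n}\|\le2^{-n}p_{|t|+1}(z)$, the series in (b) converges, and its sum depends
continuously on $z$. Thus, (b) defines a closed subgroup of the Polish group defined by (a), and
$Z$ is Polish. The subgroup $D$ of finitely supported families is countable: if $z_t=0$ whenever
$|t|\ge m$, then (b) shows, by downward induction,that $z_t\in F_m/F_{|t|}$ for $|t|\le m$. For a nonempty tree $S\subset\bN^{<\bN}$, put
$$
Z_S=\{z\in Z:z_t=0\text{ for }t\notin S\},\qquad D_S=D\cap Z_S,\qquad G_S=\overline{D_S}.
$$

Suppose that $S$ has an infinite branch $b$. Send $x\in\Gamma$ to the family with
$z_{b|k}=x+F_k$ for $k\ge0$ and $z_t=0$ for all other $t$. This is a continuous homomorphism to
$Z_S$, and it is an embedding, because $z_\varnothing=x$. It takes $\bigcup_kF_k$ into $D_S$.
Hence $G_S$ contains $\Gamma$.

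Now suppose that $S$ is well founded. Let $Z^t$ be the group of restrictions of elements of $Z_S$
to the sequences extending $t$ (including $t$), with the seminorms $p_k$ computed over these
sequences. This group is second countable, and it is trivial for $t\notin S$. We show by
induction on $t\in S$ that it is zero-dimensional.

Assume that all $Z^{t\cat n}$ are zero-dimensional, and let $R$ be obtained from $Z^t$ by
deleting the coordinate $z_t$. For $y\in R$, denote its restriction to the extensions of
$t\cat n$ by $y^n\in Z^{t\cat n}$. Fix $m>|t|$ and $\varepsilon>0$, and put
$p=\max\{p_k:|t|<k\le m\}$. In a zero-dimensional second countable space, disjoint closed sets
are separated by a clopen set. So there are clopen sets $V_n\subset Z^{t\cat n}$ with
$\{p\le\varepsilon/2\}\subset V_n\subset\{p<\varepsilon\}$. The set
$$
V=\{y\in R:y^n\in V_n\text{ for all }n\}
$$
contains zero and lies in $\{p\le\varepsilon\}$. It is clopen. Indeed, given $y\in R$, condition
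(a) implies $p(y^n)<\varepsilon/4$ for all but finitely many $n$. For these $n$, the condition
defining $V$ holds throughout the $\varepsilon/4$-ball about $y$ with respect to $p$, and the
remaining finitely many conditions are clopen. Thus, $R$ is zero-dimensional. By (b), since
$\pi_{|t|}$ is a local homeomorphism, the map $Z^t\to R$ is locally a topological embedding, and
$Z^t$ is zero-dimensional as well. For $t=\varnothing$, we conclude that $Z_S$, and hence $G_S$,
is zero-dimensional.

Let $\mathscr A$ be the set of all trees $S$ for which $U$ contains $G_S$. Since $U$ is Raikov
complete, $S\in\mathscr A$ if and only if $U$ contains $D_S$. Fix bases $(O_m)$ and $(W_m)$ of
open neighborhoods of the identity in $Z$ and $U$. Then $S\in\mathscr A$ if and only if there is
a $\varphi\in U^D$ such that
\begin{enumerate}
\item $\varphi(z+z')=\varphi(z)\varphi(z')$ for all $z,z'\in D_S$;
\item for each $m$, there is an $l$ such that, for all $z\in D_S$, the condition $z\in O_l$
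implies $\varphi(z)\in W_m$ and the condition $\varphi(z)\in W_l$ implies $z\in O_m$.
\end{enumerate}
These conditions are Borel in $(S,\varphi)$, because $D$ is countable and $\{S:z\in D_S\}$ is
clopen for each $z\in D$. Therefore, $\mathscr A$ is analytic. By assumption, it includes all
well-founded trees, and the set of well-founded trees is not analytic
\cite[Section~27.A]{Kec}. Hence some $S\in\mathscr A$ has an infinite branch, and $U$ contains
$\Gamma$.
\end{proof}

Three cases are not settled by these arguments. We do not know whether the small transfinite
dimension of a Polish group can be an infinite ordinal, whether Theorem~\ref{t3} holds with both
occurrences of ``Abelian'' omitted, or whether there is a universal zero-dimensional group of a
given uncountable weight.

\end{document}
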